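# The KAM border of nonlinear Random Matrix Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ oscillators coupled by a random matrix and perturbed by a cubic nonlinearity of strength $\beta$, with one eigenmode excited initially. Numerical studies placed the border of the Kolmogorov-Arnold-Moser (KAM) regime at a value of $\beta$ independent of $N$. We prove that it lies at $\beta\sim N^{-1/2}$ and determine it exactly. As $N\to\infty$, a mode of energy $E$ is stable with probability $\exp[-\kappa(E)\beta\sqrt N]$, where $\kappa$ is explicit. At the border, a stable mode is surrounded by KAM tori and its loss of norm stays at order $N^{-2}$ up to times of order $N^3$. An unstable mode loses a norm of order $N^{-1/2}$ in a time of order $N^2$. These orders hold up to arbitrarily small powers of $N$. We also obtain the distribution of the Lyapunov exponent of the mode. For every fixed $\beta>0$, almost all modes of a large matrix are unstable.

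---

In 1955 Fermi, Pasta and Ulam excited one mode of a weakly nonlinear chain and found that its energy did not reach equipartition [1]. One explanation is that a weak nonlinearity leaves the system in the KAM regime, so that thermalization can start only above a border set by nonlinear resonances [2]. The dependence of this border on the number of modes decides whether the KAM regime survives in large systems.

Frahm and Shepelyansky [3] proposed to study this question in the Nonlinear Random Matrix model (NLIRM),
$$
i\dot\psi_n=\sum_{n'=1}^N H_{n,n'}\psi_{n'}+\beta|\psi_n|^2\psi_n,\qquad \sum_n|\psi_n|^2=1 .\tag{1}
$$
Here $H$ belongs to the Gaussian Orthogonal Ensemble (GOE), with $\langle H_{n,n'}^2\rangle=(1+\delta_{n,n'})/(4(N+1))$. Its levels $E_j$ have the limiting density $\nu(E)=\frac2\pi\sqrt{1-E^2}$ on $[-1,1]$. We write $\psi=\sum_jC_j\phi^{(j)}$ in the eigenbasis and start, as in [3], from one eigenmode $\psi(0)=\phi^{(m)}$.

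The simulations of [3] show a KAM regime at small $\beta$ and energy equipartition above a border $\beta_c\sim0.1$. This border was argued to be independent of $N$, because the nonlinear frequency shift $\beta/N$ and the level spacing $1/N$ scale in the same way. The estimate is kept in [4], and a recent study of a related model leaves the precise border open [5]. The closest rigorous work [6] derives the first kinetic correction for the unitary version of (1). It concerns states spread over all modes and the much stronger nonlinearity $N^{1/2}\ll\beta\ll N$.

Here we show that the border is set by the parametric decay $m+m\to j+k$. Its matrix element is of order $\beta N^{-3/2}$, while the detunings $E_j+E_k-2E_m$ are spaced by $N^{-2}$. The number of open decay channels is therefore of order $\beta\sqrt N$.

Both scales are noted in the supplement of [3] as a possible reason for a low chaos border. Such oscillatory instabilities are known for standing waves in lattices [7], and their probability was recently computed in a random matrix model of a vortex [8]. Comparing a coupling with the spacing of directly coupled states is the Åberg criterion [9]. Our contribution is an exact law for (1), and its proof for the full nonlinear dynamics.

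We choose $m$ uniformly from $1,\dots,N$. With probability tending to one, $\phi^{(m)}$ continues from $\beta=0$ to a real stationary solution $e^{-i\mu t}\Phi$ of (1), which we call the nonlinear mode. Let $\lambda$ be its maximal Lyapunov exponent. For $y\ge0$ and a standard Gaussian variable $\xi$, define
$$
\kappa_y(E)=2\Big\langle\sqrt{(2\xi^2-y^2)_+}\Big\rangle\int\nu(x)\,\nu(2E-x)\,dx .\tag{2}
$$
In particular
$$
\kappa(E)\equiv\kappa_0(E)=\frac4{\sqrt\pi}\int\nu(x)\,\nu(2E-x)\,dx,\qquad \kappa(0)=\frac{64}{3\pi^{5/2}}\approx1.22 .\tag{3}
$$
All limits are for $N\to\infty$, uniformly in $0<\beta\le\beta_0$ with any fixed $\beta_0$.

**Theorem 1.** *For every interval $I\subset[-1,1]$ and every $y\ge0$,*
$$
\mathbb P\big(E_m\in I,\ \lambda\le y\,\beta N^{-3/2}\big)=\int_I\nu(E)\,e^{-\beta\sqrt N\,\kappa_y(E)}\,dE+o(1).\tag{4}
$$
*For $y=0$ the right side also gives, in probability, the fraction of the modes of a single matrix that lie in $I$ and are stable.*

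*If $\beta\sqrt N\to\infty$, then with probability tending to one $\lambda=\beta N^{-3/2+o(1)}$, unless some $\varepsilon_j=E_j-E_m$ lies in $(0,2\beta/N)$. In that case $\lambda=(1+o(1))\max_j\sqrt{\varepsilon_j(2\beta/N-\varepsilon_j)}$, with the maximum taken over these levels.*

The same exponent decides the fate of the initial condition of [3]. Let $X(t)=1-|C_m(t)|^2$ be the norm lost by the solution with $\psi(0)=\phi^{(m)}$.

**Theorem 2.** *For every $\eta>0$ the following holds with probability tending to one.*

*(a) If $\lambda=0$, then*
$$
X(t)\le\beta^2N^{-1+\eta}\quad\text{for all } |t|\le N^{2-\eta}/\beta^2 .\tag{5}
$$
*Moreover, invariant KAM tori fill a fraction tending to one of a shrinking neighborhood of the nonlinear mode.*

*(b) If $\lambda>0$, then*
$$
X(t)\ge N^{-1/2-\eta}\quad\text{for some } 0<t\le N^{3/2}(\ln N)^3/\beta .\tag{6}
$$
*If in addition $\beta\sqrt N$ is bounded, almost every state in the region $\sum_{j\ne m}|C_j|\le N^{-1/4-\eta}$ eventually leaves it. The invariant tori contained in this region then have total measure zero.*

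The proofs are given in the Supplementary Material (SupMat).

By (4), half of the modes at energy $E$ are unstable at
$$
\beta_c(E)=\frac{\ln2}{\kappa(E)\sqrt N},\qquad \beta_c(0)\approx\frac{0.568}{\sqrt N}.\tag{7}
$$
At $N=64$, the main size used in [3], this gives $\beta_c(0)\approx0.07$, close to the reported $0.1$. At this size and $E=0$, the limit law gives instability probabilities of 18%, 62% and above 99.9% for $\beta=0.02$, $0.1$ and $1$. The isolated chaotic modes found in [3] at $\beta=0.02$, with exponents near $10^{-5}$, are on the scale $\beta N^{-3/2}\approx4\times10^{-5}$ of (4). Near the band edges $\kappa(E)\approx16\pi^{-3/2}(1-|E|)^2$, in line with the observed resistance of edge modes to thermalization.

The comparison of $\beta/N$ with the level spacing keeps a precise meaning. By the last part of Theorem 1, it marks a second and faster instability, which appears when a level lies within $2\beta/N$ above $E_m$. For large $N$ the KAM regime has ended long before this happens.

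The theorems locate the end of the KAM regime around an eigenmode. They do not prove equipartition above the border, for which the evidence at these values of $\beta$ remains numerical. The exponent $\lambda$ belongs to the nonlinear mode, not to a trajectory that has left it. The statements on tori hold for all times, while the bound (5) for the exact initial condition holds for a finite time.

In conclusion, the KAM border of NLIRM eigenmodes decreases as $N^{-1/2}$ and obeys the exact law (4). An arbitrarily weak fixed nonlinearity destabilizes almost all eigenmodes of a large random matrix. Other short-range interactions change only the constant in this law (see SupMat).

## References

[1] E. Fermi, J. Pasta and S. Ulam, Los Alamos Report LA-1940 (1955).
[2] F. M. Izrailev and B. V. Chirikov, Sov. Phys. Dokl. **11**, 30 (1966).
[3] K. M. Frahm and D. L. Shepelyansky, Phys. Rev. Lett. **131**, 077201 (2023); arXiv:2212.11955.
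[4] K. M. Frahm and D. L. Shepelyansky, arXiv:2401.11545.
[5] K. M. Frahm and D. L. Shepelyansky, arXiv:2603.24190.
[6] G. Dubach, P. Germain and B. Harrop-Griffiths, Ars Inveniendi Analytica (2023), Paper No. 7.
[7] A. M. Morgante, M. Johansson, G. Kopidakis and S. Aubry, Physica D **162**, 53 (2002).
[8] *Random-matrix theory of vortex stability in a chaotic Bose-Einstein condensate*, arXiv:2612.36945.
[9] S. Åberg, Phys. Rev. Lett. **64**, 3119 (1990); Ph. Jacquod and D. L. Shepelyansky, Phys. Rev. Lett. **79**, 1837 (1997).
[10] P. Petrushev and Y. Xu, J. Fourier Anal. Appl. **14**, 372 (2008); arXiv:0705.0318.
[11] M. Aizenman, R. Peled, J. Schenker, M. Shamis and S. Sodin, Commun. Contemp. Math. **19**, 1750028 (2017).
[12] M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, 2004), Ch. 7.
[13] I. L. Kurland, I. L. Aleiner and B. L. Altshuler, Phys. Rev. B **62**, 14886 (2000).
[14] T. Tkocz, M. Smaczyński, M. Kuś, O. Zeitouni and K. Życzkowski, Random Matrices Theory Appl. **1**, 1250009 (2012).
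[15] J. Pöschel, Commun. Pure Appl. Math. **35**, 653 (1982); A. Delshams and P. Gutiérrez, J. Differential Equations **131**, 277 (1996).

---

# Supplementary Material

We relabel the initial mode as $0$, fix a small $c\in(0,1/10)$, and set
$$
\varepsilon_j=E_j-E_0,\quad g=\beta/N,\quad v=\beta N^{-3/2},\quad b=\beta\sqrt N=N^2v,\quad \tau=vN^c .
$$
Passing to subsequences, we may assume that $b$ converges in $[0,\infty]$. This gives the uniformity in $\beta$.

"W.h.p." means with probability tending to one. We write $F\prec G$, or $F=O_\prec(G)$, if for each $\eta>0$ w.h.p. $|F|\le N^\eta G$, simultaneously for all indices and all values of the dynamical variables. Note that $vN\prec N^{-1/2}$.

## I. Random matrix estimates

**Lemma 1.** *The $k$-level correlation functions satisfy $R_k\le C_kN^k$ and $R_k\le C_kN^{k+1}|x_1-x_2|$. Moreover $N^{-k}R_k\to\prod_i\nu(x_i)$, locally uniformly where the $x_i$ are distinct and differ from $\pm1$.*

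*Proof.* We use two published bounds.

- Combinations of the first $N$ Hermite functions $h_n(s)$ are reproduced by a kernel whose $l$-th derivative is at most $CN^{(l+1)/2}(1+\sqrt N|s-s'|)^{-2}$, for $l=0,1$ [10, Corollary 2.3].
- An interval of length $1/N$ contains at least $k$ levels with probability at most $C^k/k!$ [11, Theorem 2].

As a function of one level $x$, the joint density of levels is $|f(x)|$, where $f$ is $e^{-(N+1)x^2}$ times a polynomial of degree $N-1$. The first bound, with $s=\sqrt{2(N+1)}\,x$, gives
$$
|f(x)|+N^{-1}|f'(x)|\le CN\int|f(x')|\,(1+N|x-x'|)^{-2}dx' .
$$
Applying this in $k$ variables and integrating over the others, we get
$$
R_k\le(CN)^k\Big\langle\prod_{i=1}^k\sum_j(1+N|x_i-E_j|)^{-2}\Big\rangle .
$$
Each sum has bounded moments by the second bound, so $R_k\le C_kN^k$. As a function of $x_1$, $f$ vanishes at $x_2$, so the bound on $f'$ gives the extra factor $N|x_1-x_2|$. If $|x_i|>1$, the $i$-th sum tends to zero in probability, and hence $N^{-k}R_k\to0$.

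In the bulk we use the Pfaffian formula [12]. In the variable $s$ its entries are
$$
S(s,s')=\sum_{n<N}h_n(s)h_n(s')+\sqrt{\tfrac N8}\,h_{N-1}(s)\!\int\!\mathrm{sgn}(s'-t)h_N(t)\,dt+\mathbf 1_{N\text{ odd}}\frac{h_{N-1}(s)}{\int h_{N-1}},
$$
together with $-\partial_{s'}S$ and $\int_{s'}^sS(t,s')dt-\frac12\mathrm{sgn}(s-s')$. For $n=N-1,N$ the bulk Hermite asymptotics give $h_n=O(N^{-1/4})$ and $h_n'=O(N^{1/4})$, with partial integrals $O(N^{-1/4})$. For odd $N$, $\int h_{N-1}$ is of exact order $N^{-1/4}$.

By the Christoffel-Darboux formula, at separated points the first two entries are $O(1)$ and the third is $O(\sqrt N)$. The diagonal values $S(s,s)$ are of order $\sqrt N$ and follow the semicircle law. Every term of the Pfaffian other than $\prod_iS(s_i,s_i)$ contains one of the $O(1)$ entries and is negligible. ∎

Following [13], we separate the mean of the couplings from their fluctuation:
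$$
\sum_n\phi^{(j)}_n\phi^{(k)}_n\phi^{(l)}_n\phi^{(s)}_n=\frac{\delta_{jk}\delta_{ls}+\delta_{jl}\delta_{ks}+\delta_{js}\delta_{kl}}N+W_{jkls}.\tag{S.1}
$$
The eigenvectors are Haar distributed and independent of the levels.

**Lemma 2.** *We have $W\prec N^{-3/2}$, with failure probability below any power of $N$. For distinct $0,j,k$, the variable $N^{3/2}W_{00jk}$ has bounded moments. Finitely many such variables with disjoint pairs $\{j,k\}$ converge jointly to independent copies of $\sqrt2\,\xi$. Also $N^{3/2}W_{000j}$ converges to $\sqrt6\,\xi$.*

*Proof.* Any fixed number of eigenvectors is obtained by Gram-Schmidt orthogonalization of independent Gaussian vectors:
$$
\sqrt N\phi^{(j)}=\gamma^j+\sum_kt_{jk}\gamma^k,\qquad t_{jk}\prec N^{-1/2}.
$$
A sum over $n$ of a fixed polynomial in the $\gamma_n^j$ differs from its mean by $O_\prec(N^{1/2})$, with the stated probability. Expansion gives the first claim.

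In $W_{00jk}=\sum_n[(\phi_n^{(0)})^2-1/N]\phi_n^{(j)}\phi_n^{(k)}$, the coefficients of the terms linear in $t$ have zero mean. Therefore
$$
N^{3/2}W_{00jk}=N^{-1/2}\sum_n[(\gamma_n^0)^2-1]\gamma_n^j\gamma_n^k+O_\prec(N^{-1/2}).
$$
Likewise $N^{3/2}W_{000j}=N^{-1/2}\sum_n[(\gamma^0_n)^3-3\gamma^0_n]\gamma_n^j+O_\prec(N^{-1/2})$. The central limit theorem applies. The moment bound follows because $W$ is also bounded deterministically. ∎

Since the initial mode is chosen uniformly, the mean of a sum over $k$ other distinct levels is an integral against $R_{k+1}/N$. Put $\ell=1/(N\ln N)$. Call two levels $j\ne k$ *linked* if $|\varepsilon_j-\varepsilon_k|\le\tau$ (first kind) or $|\varepsilon_j+\varepsilon_k-2g|\le\tau$ (second kind). The following hold w.h.p.

**(A)** All $|E_j|\le2$, and every interval of length $1/N$ contains $O_\prec(1)$ levels.

**(B)** For $j\neq0$, $|\varepsilon_j|$ and $|\varepsilon_j-2g|$ are at least $\ell$. For two levels with $0<\varepsilon<2g$, so are $|\varepsilon_j-\varepsilon_k|$ and $|\varepsilon_j+\varepsilon_k-2g|$.

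**(C)** Links are disjoint, there are $O_\prec(N^2\tau)$ of them, and linked levels have $|\varepsilon_j|\ge N^{-3/4}$. For bounded $b$ there is no link of the first kind.

Property (A) follows from convergence of the extreme levels and the bound of [11]. By Lemma 1, the mean number of violations of (B) is $O(1/\ln N)$.

For (C), the mean number of links is $O(N^2\tau)$. Two links sharing a level force two levels within $2\tau$ of each other, so level repulsion bounds their mean number by $O(N^4\tau^3)=o(1)$. The last two claims have mean numbers of violations $O(N^{5/4}\tau)$ and $O(N^3\tau^2)$, which are $o(1)$ in the stated ranges.

## II. The nonlinear mode and its resonances

Put $w_j=C_j/C_0$, so that $w_0=1$. Below, norms and dot products involve only $j\ne0$. With $\sigma=|C_0|^2=(1+w\cdot\bar w)^{-1}$, Eqs. (1) and (S.1) give exactly
$$
i\dot w_j=\varepsilon_jw_j+g\sigma(1+w\cdot w)(\bar w_j-w_j)+\sigma F_j,\tag{S.2}
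$$
$$
F_j=f_j-w_jf_0,\qquad f_j=\beta\sum_{k,l,s}W_{jkls}\bar w_kw_lw_s ,
$$
where the last sum includes the index $0$.

We call a polynomial map of bounded degree *flat* if all its coefficients are $O_\prec(v)$. Thus $F$ is flat. Besides the $\ell^1$ and $\ell^2$ norms we use
$$
\|w\|_*=\max_j(1+N|\varepsilon_j|)\,|w_j| .
$$
By (A), $\|w\|_1\prec\|w\|_*$. An unmarked norm denotes either $\|\cdot\|_1$ or $\|\cdot\|_*$.

For real $w=x$ the $g$ term vanishes, and stationary solutions obey $x_j=-\sigma F_j(x)/\varepsilon_j$. By (A) and (B), $\sum_j|\varepsilon_j|^{-1}\prec N$. On the ball $\|x\|_1\le1$ this map is therefore a contraction, with constant $O_\prec(vN)$, for all nonlinearities up to $\beta$. Its fixed point is the nonlinear mode, and
$$
\|x\|\prec vN,\qquad \varepsilon_jx_j=-\beta W_{000j}+O_\prec(vN^{-1/2}).\tag{S.3}
$$

Set $u=w-x$ and $U=(u,\bar u)$, with components indexed by $\alpha=(j,\pm)$. The linearization is $i\dot U=\mathcal LU$, where $\mathcal L=D+V$ is real and
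$$
D=\bigoplus_j\begin{pmatrix}\varepsilon_j-g&g\\-g&g-\varepsilon_j\end{pmatrix},\qquad V=\begin{pmatrix}A&B\\-B&-A\end{pmatrix}+O_\prec(vN^{-1/2}).
$$
The error is entrywise, $B_{jk}=\beta W_{00jk}$ and $A_{jk}=2B_{jk}-\beta W_{0000}\delta_{jk}$. The exponent $\lambda$ is the largest imaginary part of an eigenvalue of $\mathcal L$.

For $\|U\|_1\le1$ and $\|U\|_2\le N^{-1/4}$, the full equation has the form
$$
i\dot U=DU+P(U)+\mathcal R,\qquad \|\mathcal R\|\prec\Theta\|U\|,\qquad\Theta=v\|U\|_1+g\|U\|_2^2,\tag{S.4}
$$
where $P$ is flat, $P(0)=0$, and the linear part of $P$ is $V$. We check the two nonlinear terms of (S.2) in turn.

The nonlinear part of the $g$ term is $g\sigma\,[w\cdot(u-\bar u)](\bar u_j-u_j)$. It obeys the bound on $\mathcal R$ because $g\|x\|_2\prec v$.

In $\sigma F$, expand $\sigma$ to second order in $z=x\cdot(u+\bar u)+u\cdot\bar u$. The truncated product is a flat polynomial in $U$, since $\|x\|_1\le1$. The remainder has norm $O_\prec(vN|z|^3)$, and $|z|^3\le CN^{-1}\|U\|_2^2$. These estimates also hold when $u$ and $\bar u$ are independent complex variables.

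The $j$-th block of $D$ has eigenvalues
$$
\Omega_{j\pm}=\pm\omega_j,\qquad\omega_j^2=\varepsilon_j(\varepsilon_j-2g).
$$
They are imaginary for $0<\varepsilon_j<2g$. Otherwise we give $\omega_j$ the sign of $\varepsilon_j-g$. Always $|\omega_j-\varepsilon_j|\le2g$, and $|\omega_j|\ge\ell$ by (B).

Each block is diagonalized by a matrix $T_j$ with $\|T_j^{\pm1}\|\prec1$. For real $\omega_j$ it is a real hyperbolic rotation, equal to $1+O(N^{-1/4})$ for linked levels. From now on we use these coordinates. Flatness and (S.4) are preserved on the domain
$$
\mathcal D=\{\|U\|_1\le N^{-c},\ \|U\|_2^2\le N^{-1/2-c}\},
$$
where $\Theta\prec vN^{-c}$.

Call $\alpha\ne\alpha'$ *partners* if $|\Omega_\alpha-\Omega_{\alpha'}|\le\tau$. By (B) and the identity $\omega_j^2-\omega_k^2=(\varepsilon_j-\varepsilon_k)(\varepsilon_j+\varepsilon_k-2g)$, imaginary frequencies have no partner. On its real branches, $\omega(\varepsilon)$ is odd about $\varepsilon=g$ and has slope at least one. Partners therefore come from links, and by (C) each index has at most one. At linked levels the slope is $1+O(N^{-1/2})$.

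Keep in $D+V$ only the diagonal entries and those between partners. Up to errors $O_\prec(vN^{-1/4})$ in these entries, the result is a block diagonal matrix $\mathcal L_0$ with three types of blocks:

- single entries $\Omega_\alpha+O_\prec(v)$, which are real if $\Omega_\alpha$ is real;
- real symmetric $2\times2$ blocks, from links of the first kind;
- blocks on $\{(j,+),(k,-)\}$, from links of the second kind, equal to a real multiple of the identity plus

$$
\begin{pmatrix}\Delta_{jk}/2&B_{jk}\\-B_{jk}&-\Delta_{jk}/2\end{pmatrix},\qquad\Delta_{jk}=\varepsilon_j+\varepsilon_k-2g+A_{jj}+A_{kk}.
$$

The last block has the growth rate
$$
\Gamma_{jk}=\sqrt{(B_{jk}^2-\Delta_{jk}^2/4)_+}\,.\tag{S.5}
$$
Conversely, any pair with $\Gamma_{jk}>0$ has $\varepsilon_j+\varepsilon_k-2g\prec v$ and produces such a block.

## III. Normal form

The flat term of (S.4) can be $N$ times larger in norm than the rates (S.5). We remove it by a Poincaré-Birkhoff procedure with cutoff $\tau$.

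**Lemma 3.** *There is a polynomial change of variables $Y=U+\chi(U)$ such that on $\mathcal D$, in both norms,*
$$
\|\chi(U)\|\prec N^{-c}\|U\|,\qquad i\dot Y=\mathcal L'Y+O_\prec(\Theta\|U\|).\tag{S.6}
$$
*The matrix $\mathcal L'$ is similar to $\mathcal L$, and $\|\mathcal L'-\mathcal L_0\|\prec vN^{-c}$.*

*Proof.* A monomial $U_{\alpha_1}\cdots U_{\alpha_r}$ in component $\alpha$ has the divisor $\delta=\Omega_\alpha-\sum_i\Omega_{\alpha_i}$. By (A), the sum of $(1+N|\delta|)^{-1}$ over any one of the indices is $O_\prec(1)$.

It follows that a multilinear map $M$ with coefficients bounded by $(1+N|\delta|)^{-1}$ satisfies
$$
\|M(U^1,\dots,U^r)\|\prec\sum_i\|U^i\|\prod_{l\ne i}\|U^l\|_1 .\tag{S.7}
$$
For $\ell^1$, sum first over $\alpha$. For $\|\cdot\|_*$, bound the weight of $\alpha$ by a constant times the sum of $1+N|\delta|$ and the weights of the $\alpha_i$. The first term contributes $\prod_l\|U^l\|_1$. In the term with the weight of $\alpha_i$, sum first over $\alpha_i$.

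Start with $P_0=P$. Given $P_k$, let $Z_k$ consist of its monomials with $|\delta|\le\tau$. Let $\chi_k$ consist of the others, each divided by its $\delta$. Put $P_{k+1}=\chi_k'(U)P(U)$, where $\chi_k'$ is the Jacobian.

Suppose the coefficients of $P_k$ are $O_\prec(vN^{-kc})$. Since $\tau\le1/N$, the coefficients of $Z_k$ and $\chi_k$ are respectively
$$
O_\prec\!\Big(\frac{vN^{-kc}}{1+N|\delta|}\Big)\qquad\text{and}\qquad O_\prec\!\Big(\frac{N^{-(k+1)c}}{1+N|\delta|}\Big).
$$
Summing over the contracted index shows that the coefficients of $P_{k+1}$ are $O_\prec(vN^{-(k+1)c})$. This closes the induction.

Stop at a fixed $K\ge1+1/c$. The coefficients of $P_K$ are then $O_\prec(vN^{-c}/(1+N|\delta|))$, because the divisors are bounded. With $\chi=\sum_{k<K}\chi_k$, differentiation along (S.4) gives a telescoping sum:
$$
i\dot Y-DY=\sum_{k<K}Z_k(U)+P_K(U)+(1+\chi')\mathcal R .
$$
By (S.7), the nonlinear terms on the right are $O_\prec(\Theta\|U\|)$. The linear part is $MU$, with $\|M\|\prec v$ and $D+M=\mathcal L_0+O_\prec(vN^{-c})$.

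Put $S=1+\chi'(0)=1+O_\prec(N^{-c})$. Comparison of the linear terms gives $S\mathcal L=DS+M$. Also $Y=SU+O_\prec(\|U\|_1\|U\|)$ by (S.7). Thus (S.6) holds with $\mathcal L'=S\mathcal LS^{-1}=D+MS^{-1}$. ∎

## IV. Statistics of the Lyapunov exponent

### A. Counting unstable pairs

We use factorial moments, as in the proof of Poisson statistics for products of independent unitary spectra [14]. Let $n_y$ count the unordered pairs $\{j,k\}$ with $\Gamma_{jk}>yv$. We restrict all levels to $[-2,2]$, which is harmless by (A).

Consider the $r$-th factorial moment. Tuples of disjoint pairs contribute $2^{-r}N^{-1}$ times an integral of $R_{2r+1}(E,x_1,x_1',\dots,x_r,x_r')$, averaged over the eigenvectors.

Fix the eigenvectors, $E$ and the $x_i$. By (S.5), $x_i'$ runs over an interval of length $4\sqrt{(B_i^2-y^2v^2)_+}$ located at $2E-x_i+o(1)$. The shifts $A_{jj}$ move this interval without changing its length. Lemmas 1 and 2 and dominated convergence give, for any bounded weight $G(E_0)$, the contribution
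$$
b^r\Big[\int G(E)\,\nu(E)\,\kappa_y(E)^r\,dE+o(1)\Big].\tag{S.8}
$$

In the remaining tuples some pairs overlap. Outside an event of probability below any power of $N$, each counted pair obeys $|\varepsilon_j+\varepsilon_k-2g|\le N^\eta v$. A connected cluster of $s$ levels carries $s-1$ independent constraints, so it contributes a factor at most $CN^s(N^\eta v)^{s-1}$. For bounded $b$ this is $O(N^\eta)$ if $s=2$, and $O(N^{2-s+s\eta})$ if $s\ge3$. Taking $\eta$ small shows that overlapping tuples are negligible. For $b\to\infty$ and $r=2$ they contribute $o(b^2)$.

For bounded $b$, the moments (S.8) identify a mixed Poisson limit. For $b\to\infty$, the first two moments give
$$
n_y/b-\kappa_y(E_0)\to0\quad\text{in probability},\tag{S.9}
$$
and $\kappa_y>0$ inside the band. In both cases
$$
\mathbb P(E_0\in I,\ n_y=0)=\int_I\nu(E)\,e^{-b\kappa_y(E)}dE+o(1).\tag{S.10}
$$

We need two more first moments. Put $\lambda_0=v/\ln N$. The set of $\Delta$ with $|B^2-\Delta^2/4|<\lambda_0^2$ has length $O(\lambda_0)$, so
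$$
\big\langle\#\{\text{pairs with }|B_{jk}^2-\Delta_{jk}^2/4|<\lambda_0^2\}\big\rangle=O(b/\ln N).\tag{S.11}
$$
By Lemma 2 and the Cauchy-Schwarz inequality,
$$
\big\langle\#\{\text{pairs with }\Gamma_{jk}>0,\ |W_{000j}|<N^{-3/2}/\ln N\}\big\rangle=o(b).\tag{S.12}
$$

### B. Proof of Theorem 1

At distance $d$ from the spectrum of $\mathcal L_0$, its resolvent has norm $O_\prec(1/d+v/d^2)$, since the blocks have size at most two. Take $d=vN^{-c/3}$. Along the segment from $\mathcal L_0$ to $\mathcal L'$, the spectrum stays in the discs of radius $d$ around that of $\mathcal L_0$. Discs belonging to different blocks are disjoint, so each eigenvalue moves by $o(v)$.

If no level has $0<\varepsilon_j<2g$, it follows that
$$
\lambda=\max\Gamma_{jk}+o(v),\qquad \lambda\prec v .
$$
Otherwise $\lambda=\max_j|\mathrm{Im}\,\omega_j|+O_\prec(v)$, and this maximum is at least $\ell$. The second case is excluded by (B) when $b$ is bounded. Together with (S.9), (S.10) and the continuity of $\kappa_y$ in $y$, this proves (4) for $y>0$ and all claims for $b\to\infty$.

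It remains to treat $y=0$ with bounded $b$. By (S.11), w.h.p. every pair has $|B_{jk}^2-\Delta_{jk}^2/4|\ge\lambda_0^2$. If $n_0\ge1$, the resolvent bound then gives $\lambda\ge\lambda_0/2$.

If $n_0=0$, then by (C) the eigenvalues of $\mathcal L_0$ are real and separated by at least $\lambda_0$. The matrix $\mathcal L_0$ is diagonalized with condition number $O_\prec(1)$. A disc of radius $\lambda_0/2$ around each eigenvalue contains exactly one eigenvalue of $\mathcal L'$. Since $\mathcal L$ is real, that eigenvalue is real. Thus $\lambda=0$, and (4) follows from (S.10).

In the eigenbasis of $\mathcal L_0$, the contour formula for spectral projectors shows that each eigenvector of $\mathcal L'$ is within $O_\prec(N^{-c})$ of a basis vector in $\ell^1$. The $\ell^1$ norm of a matrix is the largest norm of its columns. In the stable case we therefore have
$$
\sup_t\|e^{-it\mathcal L'}\|_1\prec1 .\tag{S.13}
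$$

Finally, consider a single matrix with bounded $b$. Choose two distinct initial modes and repeat the computation (S.8) for the sum of their two counts. There are two new types of overlap: a pair contains the other initial mode, or the same pair is counted for both modes. Each costs an additional negative power of $N$. The probability that both modes are stable therefore factorizes in the limit, and the variance of the stable fraction tends to zero. ∎

## V. Time evolution of the initial eigenmode

The state $\phi^{(0)}$ corresponds to $w=0$. By (S.3), $\|Y(0)\|\prec vN$. The lost norm is $X=\|w\|_2^2/(1+\|w\|_2^2)$.

### A. Stable modes: proof of (5)

By Theorem 1 we may assume that $b$ is bounded. As long as $\|Y\|_1\le a=N^\eta vN$, with $\eta$ small, the solution stays in $\mathcal D$ and $\Theta\prec N^{2\eta}v^2N$. Duhamel's formula and (S.13) give
$$
\|Y(t)\|_1\prec vN+|t|\,N^{2\eta}v^2N\,a .
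$$
For $|t|\le N^{-3\eta}/(v^2N)=N^{2-3\eta}/\beta^2$, the right side is $O_\prec(vN)$, which is below $a/2$. By continuity the bound holds on this whole time interval. Hence $X\prec(vN)^2=\beta^2/N$, which is (5) after renaming $\eta$. ∎

### B. Unstable modes: proof of (6)

By Theorem 1 we may assume that $b$ is bounded below. By (S.9), (S.11) and (S.12), an unstable mode has w.h.p. a pair with
$$
\Gamma_{jk}\ge\lambda_0,\qquad |W_{000j}|\ge N^{-3/2}/\ln N .
$$

Diagonalize the blocks of $\mathcal L_0$ whose growth rate is at least $\lambda_0/2$. Put the others in triangular form, with off-diagonal entry at most $\lambda_0/2$. These changes of basis have condition number $O_\prec(1)$.

Let $p$ be the $*$-norm of the coordinates of $Y$ with growth rate at least $\lambda_0$, and $q$ that of the others. In $\mathcal D$, Lemma 3 gives the one-sided derivative bounds
$$
\dot p\ge\lambda_0p-\zeta(p+q),\qquad\dot q\le\lambda_0q+\zeta(p+q),\qquad \zeta\prec vN^{-c}.\tag{S.14}
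$$

On the selected block, $Y(0)$ equals the real vector $-(x_j,x_k)$, up to $O_\prec(N^{-c}vN)$ in the $*$-norm. By (S.3) this vector has $*$-norm at least $vN/(2\ln N)$. The block is real with nonreal eigenvalues, so the growing and decaying components of a real vector are complex conjugates. Each has at least half of its norm. Therefore $vN\prec p(0)$, while $q(0)\prec vN$.

The ratio $\theta=1+q/p$ thus satisfies $\theta(0)\prec1$, and (S.14) gives $\dot\theta\le\zeta\theta^2$. Let $t_*=(\ln N)^3/v$. Since $\zeta t_*\prec N^{-c}$, we have $\theta\le2\theta(0)$ and $\dot p\ge\lambda_0p/2$, as long as $t\le t_*$ and the solution is in $\mathcal D$.

Staying in $\mathcal D$ until $t_*$ would give $p(t_*)\ge p(0)e^{(\ln N)^2/2}$. This is impossible, because $p\prec N$ in $\mathcal D$. The solution therefore reaches the boundary of $\mathcal D$ before $t_*$.

At that moment either $\|U\|_2^2=N^{-1/2-c}$ or $\|U\|_1=N^{-c}$. Consider the second case. By (S.6), the coordinates in real $1\times1$ blocks have total $\ell^1$ norm
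$$
O_\prec(vN+t_*vN^{-2c})=O_\prec(N^{-2c}),
$$
and also $\|Y-U\|_1\prec N^{-2c}$. The remaining coordinates of $U$ must then carry $\ell^1$ norm at least $N^{-c}/2$. By (A) and (C) there are $O_\prec(N^{1/2+c})$ of them, so the Cauchy-Schwarz inequality gives $N^{-1/2-3c}\prec\|U\|_2^2$.

This last bound holds in both cases. Since $\|x\|_2^2\prec1/N$, choosing $c<\eta/4$ proves (6). ∎

## VI. KAM tori

We work on the unit sphere modulo the global phase. There the nonlinear mode is an equilibrium of an analytic Hamiltonian with $N-1$ degrees of freedom.

### A. Stable modes

We use the following form of the KAM theorem [15]. Suppose that an elliptic equilibrium has no frequency resonance of order at most four, and that the quartic part of its Birkhoff normal form has a nondegenerate Hessian in the actions. Then the relative measure of invariant tori in a ball around it tends to one as the radius tends to zero.

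We show that both conditions hold almost surely for fixed $N$ and $\beta$. Consider the manifold
$$
\mathcal M=\{(H,\Phi,\mu):\ H=H^T,\ \textstyle\sum_n\Phi_n^2=1,\ (H\Phi)_n+\beta\Phi_n^3=\mu\Phi_n\}.
$$
It has the same dimension as the space of matrices $H$. Its complexification is an affine bundle over the complex sphere, so it is smooth and connected.

The product of all integer combinations of the frequencies of orders one to four is holomorphic on this complexification. Off its zero set, the determinant of the Birkhoff Hessian is also holomorphic. It is single valued because it is invariant under permutations and sign changes of the actions.

Neither function vanishes identically. Indeed, for diagonal $H$ and $\Phi_n=\delta_{n,1}$, the reduced Hamiltonian in the actions $I_n=|\psi_n|^2$, $n\ge2$, is
$$
\sum_n(H_{n,n}-H_{1,1}-\beta)I_n+\frac\beta2\Big[\sum_nI_n^2+\Big(\sum_nI_n\Big)^2\Big]+\text{const}.
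$$
Its Hessian is positive definite and its frequencies are arbitrary.

The exceptional real points therefore form a null set in $\mathcal M$, and they project to a null set of matrices. Outside this set, $\lambda=0$ implies that the mode is elliptic and satisfies both conditions. This completes Theorem 2(a). ∎

### B. Unstable modes

Let $b$ be bounded and $c<\eta$. The region in Theorem 2(b) lies in the ball $\|U\|_1\le N^{-1/4-c}$.

The map $\chi$ and the remainder in (S.6) are holomorphic in $U$, and their bounds hold on the complex ball of twice this radius. By Cauchy's estimate, their $\ell^1$ Lipschitz constants on the smaller ball are $O_\prec(N^{-c})$ and $O_\prec(vN^{-c})$ respectively.

By (S.11), every positive growth rate of $\mathcal L_0$ is at least $\lambda_0$, and $\mathcal L_0$ is diagonalized with condition number $O_\prec(1)$. Take two solutions that stay in the ball for all $t\geq0$. Let $p$ and $q$ be the $\ell^1$ norms of the growing and the remaining coordinates of their difference in $Y$. Then
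$$
\dot p\ge\lambda_0p-\zeta(p+q),\qquad\dot q\le\zeta(p+q),\qquad\zeta\prec vN^{-c}.
$$
The cone $p\ge q$ is invariant, and inside it a nonzero difference grows without bound. The difference of two distinct trapped solutions must therefore lie outside this cone.

Take the real direction in $U$ formed by a growing eigenvector of $\mathcal L_0$ and its conjugate. A displacement along it lies inside the cone. Every line in this direction thus contains at most one trapped point, and by Fubini's theorem the trapped set has measure zero. This completes Theorem 2(b). ∎

## VII. Generic features of the border

Following [3], replace $|\psi_n|^2$ in (1) by $\sum_rJ_r|\psi_{n+r}|^2$, with periodic indices. Assume a fixed finite range, $J_r=J_{-r}$ and $J_0=1$.

The mean part in (S.1) changes only by a term that rotates the global phase, so (S.2) keeps its form. The fluctuating part is still flat, and $A$ and $B$ are still real and symmetric. In Lemma 2, the Gaussian sum for $B_{jk}/v$ acquires the terms
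$$
N^{-1/2}\sum_{r\ne0}J_r\sum_n\gamma_n^j\gamma_n^0\gamma_{n+r}^0\gamma_{n+r}^k ,
$$
which are mutually orthogonal and orthogonal to the onsite term. Its limiting variance becomes $2+\sum_{r\ne0}J_r^2$.

The proof of Theorem 1 uses nothing else about the interaction. The theorem therefore holds with this variance in place of the factor $2$ multiplying $\xi^2$ in (2). For the interaction $J_r=1$, $|r|\le2$, studied in [3], the border (7) is lowered by the factor $\sqrt3$.
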